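\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\sat}{sat*}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}

\title{Exact antichain saturation numbers via an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $\{1,\dots,n\}$ is $k$-antichain saturated if it is maximal among the families with no $k$ pairwise incomparable members. Bastide, Groenland, Jacob and Johnston found the minimum size of such a family whenever $n$ exceeds a certain logarithmic function of $k$. We give a short proof of their theorem.

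This includes a new proof of their generalisation of the Lehman-Ron theorem, that a union of $m$ chains can be covered by $m$ disjoint skipless chains. The proof consists of a single sequence of exchanges along one coordinate.
\end{abstract}

\section{Introduction}
A chain of subsets of $[n]=\{1,\dots,n\}$ is \emph{skipless} if each member after the first is obtained from the previous one by adding one element. Such chains are often no harder to find than arbitrary ones. Lehman and Ron \cite{LR} proved that if $m$ sets of one size can be matched by inclusion to $m$ sets of a larger size, then the two families can be joined by $m$ disjoint skipless chains. Duffus, Howard and Leader \cite{DHL} showed that every convex family has a smallest chain decomposition in which all chains are skipless. Both results are contained in the following theorem of Bastide, Groenland, Jacob and Johnston.

\begin{theorem}[\cite{BGJJ}]\label{thm:skipless}
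If $\F\subseteq 2^{[n]}$ is a union of $m$ chains, then $\F$ is contained in a union of at most $m$ disjoint skipless chains.
\end{theorem}

They proved it in order to solve a saturation problem. Call $\F\subseteq 2^{[n]}$ \emph{$k$-antichain saturated} if it is maximal under inclusion among the families with no antichain of size $k$, and let $\sat(n,k)$ be the least size of such a family. Saturation in the Boolean lattice goes back to Gerbner et al.\ \cite{Gerbner}. Ferrara et al.\ \cite{Ferrara} computed $\sat(n,k)$ for $k\le 4$ and conjectured that $\sat(n,k)\sim(k-1)n$ for fixed $k$. After a general lower bound by Martin, Smith and Walker \cite{MSW} and the solution for $k=5,6$ by {\DJ}ankovi\'c and Ivan \cite{DI}, the exact answer was found in \cite{BGJJ}.

To state it, let $\C(a,t)$ consist of the first $a$ sets of size $t$ in colex order. For a family $\B$ of sets of equal size, let $\nu(\B)$ be the size of a largest matching, by inclusion, between $\B$ and its shadow. Let $\ell\ge0$ be least with $\binom{\ell}{\floor{\ell/2}}\ge k-1$, and define
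\[
c_{\floor{\ell/2}}=k-1,\qquad c_{t-1}=\nu(\C(c_t,t))\quad\text{for }1\le t\le\floor{\ell/2}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $n\ge1$. If $n<\ell$, then $\sat(n,k)=2^n$. If $n\ge\ell$, then
\begin{equation}\label{eq:main}
\sat(n,k)\ge 2\sum_{t=0}^{\floor{\ell/2}}c_t+(k-1)\bigl(n-1-2\floor{\ell/2}\bigr),
\end{equation}
with equality whenever $n\ge2\ell$.
\end{theorem}

This is the main theorem of \cite{BGJJ}, where equality is stated for $n\ge2\ell+1$. Our purpose is to give short proofs of Theorems \ref{thm:skipless} and \ref{thm:main}, using only the textbook results listed in Section \ref{sec:prelim}. The original argument has two long parts, and we replace both.

The first is the proof of Theorem \ref{thm:skipless}. In \cite{BGJJ} it passes through a degree count on three layers, an application of Menger's theorem and several further inductions. We instead take a cover that skips as few layers as possible, and move a skip from chain to chain until it can be filled. The route it takes is modelled on a walk of Chakrabarty and Seshadhri \cite[Section 2]{CS}, who reproved the Lehman-Ron theorem by alternately flipping a fixed coordinate and following a system of paths. Their walk is used to analyse a minimum cut between two layers. The new point here is that the walk can follow steps of any length in arbitrary chains, and that it then prescribes an improvement of the cover. No cut or induction on layers is needed.

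The second is the upper bound. In \cite{BGJJ} an extremal family is built from a special binomial expansion of $k-1$, shown to be saturated, and counted by comparing this expansion with the cascade notation. We use no expansions, and we never have to check saturation. We take the longest initial segments of colex, of size at most $c_t$, into which their own shadows can be matched. These segments fit together, and \emph{every} saturated family containing them and their mirror images is extremal.

The remaining step, from Theorem \ref{thm:skipless} to the lower bound, is a condensed form of the argument in \cite{BGJJ}.

Section \ref{sec:prelim} contains notation and two lemmas on colex. We prove Theorem \ref{thm:skipless} in Section \ref{sec:skipless}, the lower bound in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. In Section \ref{sec:open} we note that \eqref{eq:main} can be strict when $n=\ell$.

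\section{Preliminaries}\label{sec:prelim}
The sets of size $t$ form \emph{layer} $t$, and $\F_t$ is the part of $\F$ in that layer. We abbreviate $X\cup\{r\}$ and $X\setminus\{r\}$ to $X+r$ and $X-r$. The \emph{mirror image} of $X\subseteq[n]$ is
\[
X^*=\{i\in[n]: n+1-i\notin X\},
\]
and $\F^*=\{X^*:X\in\F\}$. The map $X\mapsto X^*$ is an involution that reverses inclusions and swaps layers $t$ and $n-t$. In particular, if $\F$ is $k$-antichain saturated, then so is $\F^*$.

Dilworth's theorem \cite{Dilworth} says that a family has no antichain of size $m+1$ if and only if it is a union of at most $m$ chains. Following Fulkerson \cite{Fulkerson}, we describe a collection of disjoint chains by its \emph{links}: the pairs $(X,Y)$ with $X\subsetneq Y$ consecutive in one of the chains. We call $X$ the \emph{tail} and $Y$ the \emph{head}. A link is determined by its tail, and also by its head. Conversely, any $q$ pairs $X\subsetneq Y$ of members of $\F$ with distinct tails and distinct heads are the links of a decomposition of $\F$ into $|\F|-q$ chains.

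\subsection{Matchings into the shadow}
For a finite family $\B$ in one layer, the \emph{shadow} is $\partial\B=\{B-x:x\in B\in\B\}$, and we put $d(\B)=|\B|-|\partial\B|$. The defect form of Hall's theorem \cite{Ore} states that
\begin{equation}\label{eq:hall}
\nu(\B)=|\B|-\max_{\X\subseteq\B}d(\X).
\end{equation}
A $t$-set has $t$ subsets of size $t-1$, each of which lies in $n-t+1$ members of $\binom{[n]}t$. If $t>n/2$, double counting therefore gives $d(\X)\le0$ for all $\X\subseteq\binom{[n]}t$, and so
\begin{equation}\label{eq:upperhalf}
\nu(\B)=|\B|\qquad\text{if }\B\subseteq\tbinom{[n]}{t}\text{ and }t>n/2.
\end{equation}
We also use the augmenting path lemma \cite{Berge}: if a matching in a graph is not of maximum size, then some matching covers the same vertices together with exactly two more.

\subsection{Initial segments of colex}
In the \emph{colex} order on the $t$-sets of positive integers, $X$ precedes $Y$ when $\max(X\triangle Y)\in Y$. Thus $\binom{[j]}t$ is an initial segment for every $j$. The shadow of an initial segment is again an initial segment, and the Kruskal-Katona theorem \cite{Katona,Kruskal} states that
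\begin{equation}\label{eq:KK}
d(\X)\le d(\C(|\X|,t))\qquad\text{for every finite family $\X$ of $t$-sets.}
\end{equation}
The next lemma appears in \cite{BGJJ} with an inductive proof.

\begin{lemma}\label{lem:colex}
If $\B$ is a family of at least $a$ sets of size $t$, then $\nu(\B)\ge\nu(\C(a,t))$.
\end{lemma}
\begin{proof}
Passing to a subfamily, assume $|\B|=a$. For each $\X\subseteq\B$, the family $\C(|\X|,t)$ is contained in $\C(a,t)$. Now apply \eqref{eq:hall} and \eqref{eq:KK}.
\end{proof}

Call $\B$ \emph{heavy} if $\partial\B$ can be matched into $\B$, that is, if $\nu(\B)=|\partial\B|$. By \eqref{eq:hall}, this is the same as asking that $d(\X)\le d(\B)$ for all $\X\subseteq\B$. To prove the next lemma we split a family according to the element $1$, as in Frankl's proof of the Kruskal-Katona theorem \cite{Frankl}.

\begin{lemma}\label{lem:heavy}
If $\B$ is a heavy initial segment of colex, then so is $\partial\B$.
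\end{lemma}
\begin{proof}
We use induction on the layer $t$ of $\B$. If $t\le1$, then $\partial\partial\B$ is empty and there is nothing to prove. Let $t\ge2$, and write $\A^+=\{A\cup\{1\}:A\in\A\}$. The family $\E=\{B\setminus\{1\}:1\in B\in\B\}$ is an initial segment of colex in layer $t-1$ on the ground set $\{2,3,\dots\}$. If $S\in\partial\B$ and $1\notin S$, then $S\in\E$, since $S\cup\{1\}$ is the first $t$-set containing $S$. Hence
\[
\partial\B=\E\cup(\partial\E)^+
\qquad\text{and}\qquad
\partial\partial\B=\partial\E\cup(\partial\partial\E)^+ .
\]
A matching of $\partial\B$ into $\B$ must send $(\partial\E)^+$ into $\E^+$, so $\E$ is heavy. By induction $\partial\E$ is heavy too. We can therefore match $\partial\E$ into $\E$ and $(\partial\partial\E)^+$ into $(\partial\E)^+$, which matches $\partial\partial\B$ into $\partial\B$.
\end{proof}

\section{Covering by skipless chains}\label{sec:skipless}
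\begin{proof}[Proof of Theorem \ref{thm:skipless}]
A \emph{cover} is a collection of at most $m$ disjoint chains in $2^{[n]}$ whose union contains $\F$. Covers exist by assumption. The \emph{cost} of a cover is the sum of $|Y|-|X|-1$ over its links $(X,Y)$, and a link with $|Y|\ge|X|+2$ is a \emph{gap}. We show that a cover of minimum cost has no gap.

\begin{claim}\label{cl:fill}
If $(A,B)$ is a link in a cover of minimum cost and $A\subsetneq X\subsetneq B$, then $X$ is the head of a link and the tail of a link.
\end{claim}
\begin{proof}
Otherwise $X$ lies on no chain, or is an end of its chain. In the latter case remove it from that chain, which creates no new link. Inserting $X$ between $A$ and $B$ now gives a cheaper cover.
\end{proof}

Suppose that a cover of minimum cost has a gap $L_0=(A_0,B_0)$, and fix $r\in B_0\setminus A_0$. We define links $L_1,L_2,\dots$ of this cover by alternately adding $r$ to the tail and removing $r$ from the head:
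\begin{align*}
L_{2j+1}&=(A_j+r,\;B_{j+1})&&\text{is the link with tail }A_j+r,\\
L_{2j+2}&=(A_{j+1},\;B_{j+1}-r)&&\text{is the link with head }B_{j+1}-r.
\end{align*}
We continue for as long as the required link exists. Note that $r$ lies in every $B_j$ and in no $A_j$.

No link occurs twice. Indeed, $r$ lies in both ends of $L_i$ when $i$ is odd, in neither end when $i>0$ is even, and in just the head when $i=0$. So $L_0$ does not recur. For $i>0$, the link $L_i$ reveals the parity of $i$, and hence the tail or the head of $L_{i-1}$, and hence $L_{i-1}$ itself. Thus there can be no first repetition, and the sequence stops at some link $L_p$.

We now move the gap along this sequence, as in Figure \ref{fig:exchange}. For $i=1,\dots,p$ in turn, exchange the heads of the current gap and of $L_i$. For odd and even $i$ respectively, this is the replacement
\begin{align*}
(A_j,B_j),\ (A_j+r,B_{j+1})\quad&\longmapsto\quad(A_j,B_{j+1}),\ (A_j+r,B_j),\\
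(A_j,B_{j+1}),\ (A_{j+1},B_{j+1}-r)\quad&\longmapsto\quad(A_{j+1},B_{j+1}),\ (A_j,B_{j+1}-r).
\end{align*}
In each line the first new pair is a gap, because $A_j+r$ or $B_{j+1}-r$ lies strictly between its ends. It becomes the current gap. The second new pair is a strict inclusion, because the old gap has $r$ in its head but not in its tail, and its ends differ in at least two elements. Also, $L_i$ is still present when it is needed: earlier steps removed only $L_1,\dots,L_{i-1}$ and links having $r$ in just the head.

These exchanges alter neither the set of tails nor the set of heads. They therefore preserve the sets covered, the number of chains and the cost. If $p=2j$, we finish with the gap $(A_j,B_j)$, and $A_j+r$ is not a tail. If $p=2j+1$, we finish with the gap $(A_j,B_{j+1})$, and $B_{j+1}-r$ is not a head. Either case contradicts Claim \ref{cl:fill}.
\end{proof}

\begin{figure}[ht]
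\centering
\begin{tikzpicture}[thick,x=1.4cm,y=1.7cm,font=\small]
\foreach \s in {0,5.2}{
  \foreach \x in {0,1,2,3}{
    \fill (\x+\s,0) circle (2pt);
    \fill (\x+\s,1) circle (2pt);
  }
  \node[below] at (\s,0) {$A_0$};
  \node[below] at (\s+1,0) {$A_0+r$};
  \node[below] at (\s+2,0) {$A_1$};
  \node[below] at (\s+3,0) {$A_1+r$};
  \node[above] at (\s,1) {$B_0$};
  \node[above] at (\s+1,1) {$B_1$};
  \node[above] at (\s+2,1) {$B_1-r$};
  \node[above] at (\s+3,1) {$B_2$};
}
\draw[dashed] (0,0) -- node[left]{$L_0$} (0,1);
\foreach \x in {1,2,3}{\draw (\x,0) -- node[left]{$L_{\x}$} (\x,1);}
\draw[-stealth] (3.7,0.5) -- (4.5,0.5);
\draw (6.2,0) -- (5.2,1);
\draw (5.2,0) -- (7.2,1);
\draw (8.2,0) -- (6.2,1);
\draw[dashed] (7.2,0) -- (8.2,1);
\end{tikzpicture}
\caption{The effect of the first three exchanges, with the current gap dashed. Tails are drawn below heads, but sets in the same row need not have the same size.}
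\label{fig:exchange}
\end{figure}

\section{The lower bound}\label{sec:lower}
From now on, write $m=k-1$ and $h=\floor{\ell/2}$. If $n<\ell$, then $2^{[n]}$ has no antichain of size $k$, since by Sperner's theorem \cite{Sperner} its largest antichain has size $\binom n{\floor{n/2}}$. So $\sat(n,k)=2^n$, and we may assume $n\ge\ell$.

Put $c_t=m$ for all $t>h$. The right-hand side of \eqref{eq:main} is then
\begin{equation}\label{eq:sum}
\sum_{t=0}^n c_{\min(t,\,n-t)}.
\end{equation}
Moreover, the recursion $c_{t-1}=\nu(\C(c_t,t))$ holds for every $t\ge1$. Indeed, for $t>h$ we have $2t-1\ge\ell$, so $\C(m,t)\subseteq\binom{[2t-1]}t$ and \eqref{eq:upperhalf} applies.

The following lemma, whose proof follows \cite[Section 4]{BGJJ}, will be used for both bounds.

\begin{lemma}\label{lem:layers}
Let $n\ge\ell$ and let $\F\subseteq2^{[n]}$ be $k$-antichain saturated. Then $|\F_{\floor{n/2}}|=m$, and $|\F_{t-1}|=\nu(\F_t)$ for $1\le t\le n/2$.
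\end{lemma}
\begin{proof}
By Dilworth's theorem, $\F$ is a union of $m$ chains, and no family properly containing $\F$ is. Fewer than $m$ chains do not suffice for $\F$: otherwise any missing set could be added as a new chain, so $\F$ would be $2^{[n]}$, whose middle layer has at least $m$ sets. Theorem \ref{thm:skipless} therefore decomposes $\F$ into exactly $m$ skipless chains.

For $t\in[n]$, the links between layers $t-1$ and $t$ form a matching $M_t$ between $\F_t$ and $\partial\F_t$, and no other link has its head in layer $t$ or its tail in layer $t-1$. We claim that $|M_t|=\nu(\F_t)$. If not, replace $M_t$ by a matching that covers the same sets, one further member of $\F_t$ and one further set $Y\in\partial\F_t$. This decomposes $\F\cup\{Y\}$ into chains using one more link than before. There are $m-1$ chains if $Y\in\F$ and $m$ chains if $Y\notin\F$, and both are impossible.

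By \eqref{eq:upperhalf}, $M_t$ covers $\F_t$ when $t>n/2$, so every chain contains a set of size at most $n/2$. The same argument for the mirror images of the chains shows that every chain contains a set of size at least $n/2$. Hence all $m$ chains meet layer $\floor{n/2}$, and $M_t$ covers $\F_{t-1}$ when $t\le n/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\F$ be $k$-antichain saturated. We show that $|\F_t|\ge c_t$ for $t\le n/2$ by downward induction. For $t=\floor{n/2}\ge h$, both sides equal $m$. If $|\F_t|\ge c_t$ and $t\ge1$, then Lemmas \ref{lem:layers} and \ref{lem:colex} give
\[
|\F_{t-1}|=\nu(\F_t)\ge\nu(\C(c_t,t))=c_{t-1}.
\]
Applying this to $\F^*$ gives $|\F_{n-t}|\ge c_t$ as well, so $|\F|$ is at least \eqref{eq:sum}.
\end{proof}

\section{The upper bound}\label{sec:upper}
For $0\le t\le h$, let $\D_t$ be the longest heavy initial segment of colex contained in $\C(c_t,t)$. It exists because the empty family is heavy. Let $\D=\D_0\cup\dots\cup\D_h$. We have $c_h\le\binom\ell h$, and $c_t\le\binom\ell t$ implies $c_{t-1}\le|\partial\C(c_t,t)|\le\binom\ell{t-1}$. So all members of $\D$ are subsets of $[\ell]$.

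\begin{lemma}\label{lem:seed}
For $1\le t\le h$ we have $d(\D_t)=c_t-c_{t-1}$. Moreover, $\D$ is a union of at most $m$ chains.
\end{lemma}
\begin{proof}
By \eqref{eq:hall}, the maximum of $d$ over the subfamilies of $\C(c_t,t)$ is $c_t-c_{t-1}$. By \eqref{eq:KK}, it is attained by an initial segment $\X$. Being a maximiser, $\X$ is heavy, so $\X\subseteq\D_t$. Since $\D_t$ is heavy, $d(\D_t)\ge d(\X)$, and so $\D_t$ also attains the maximum.

By Lemma \ref{lem:heavy}, $\partial\D_t$ is a heavy initial segment. Its size is $|\D_t|-(c_t-c_{t-1})\le c_{t-1}$, so $\partial\D_t\subseteq\D_{t-1}$. Now match $\partial\D_t$ into $\D_t$ for each $t\in[h]$, and use the matched pairs as links. This decomposes $\D$ into
\[
|\D_0|+\sum_{t=1}^h d(\D_t)\le c_0+\sum_{t=1}^h(c_t-c_{t-1})=m
\]
chains.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $n\ge2\ell$. Every member of $\D$ is contained in $[\ell]$, and every member of $\D^*$ contains $[\ell]$. Joining each chain of Lemma \ref{lem:seed} to its mirror image, as in \cite{BGJJ}, shows that $\D\cup\D^*$ is a union of at most $m$ chains. It is therefore contained in some $k$-antichain saturated family $\F$.

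Each layer is an antichain, so $|\F_t|\le m=c_t$ for $t\ge h$. If $1\le t\le h$ and $|\F_t|\le c_t$, then Lemma \ref{lem:layers}, \eqref{eq:hall} and Lemma \ref{lem:seed} give
\[
|\F_{t-1}|=\nu(\F_t)\le|\F_t|-d(\D_t)\le c_{t-1}.
\]
Thus $|\F_t|\le c_t$ for all $t$. The family $\F^*$ is also saturated and contains $\D$, so $|\F_{n-t}|\le c_t$ as well. Hence $|\F|$ is at most \eqref{eq:sum}.
\end{proof}

\section{Open problems}\label{sec:open}
The July 2022 preprint of \cite{BGJJ} asks whether equality holds in \eqref{eq:main} for all $n\ge\ell$. It fails for $k=16$ and $n=\ell=6$. Here $c_3=15$. Listing the first fifteen triples in colex shows that $d(\C(a,3))\le0$ for $a\le14$ and $d(\C(15,3))=1$, so $c_2=14$.

A family $\F$ attaining the bound would have $|\F_3|=15$ and $\nu(\F_3)=|\F_2|=14$. By \eqref{eq:hall} and \eqref{eq:KK}, this forces $|\partial\F_3|=14$, so some pair $P$ lies in no member of $\F_3$. The same argument for $\F^*$ gives a $4$-set $Q$ containing no member of $\F_3$. Four triples contain $P$, four lie in $Q$, and at most two do both. Thus $|\F_3|\le20-6=14$, a contradiction.

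\begin{problem}
Given $k$, what is the least $n_0$ such that equality holds in \eqref{eq:main} for all $n\ge n_0$?
\end{problem}

The assumption $n\ge2\ell$ was used only to place $\D$ below $\D^*$. Equality holds for a given $n\ge\ell$ as soon as $\D$, together with the image of $\D^*$ under some permutation of $[n]$, has no antichain of size $k$.

\end{document}
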